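\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scri}{{\cal I}^+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}

\begin{document}
\title{The one-loop vacuum stress beyond the curvature expansion,\\
and\\
the irreducible radiation of coherent gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum stress of massless fields is known, at second order in the
curvature, to preserve asymptotic flatness and to generate gravitational
waves. For scalar multiplets with a connection and a potential, we prove
the first statement without expanding in the curvature. The background is
static in the past and may be strong, massive and radiating. The stress
tensor reduces at null infinity to an outgoing flux, and the one-loop
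correction to the news functions is finite. At every order, the retarded
vertices have no pole in the free graviton leg. When the curvature has
compact support, the part of the news that is independent of the response
of the source is found exactly. Its energy is a sharp lower bound on the
energy of the waves. We also give a source with no classical radiation
which radiates through the vacuum.
\end{abstract}
\newpage

\section{Introduction}

The subject of this paper is the backreaction of massless quantum fields
on an isolated gravitating system that was static in the past. Mirzabekian
and Vilkovisky [1,2] studied it by expanding the effective action in
powers of the curvature. The cubic form factors of this action have poles
$1/\Box$ [3]. By checking fourteen relations among the residues, they
showed that the poles drop out of the vacuum stress $T^{vac}_{\mu\nu}$ at
future null infinity $\scri$. They found also that the residues contribute
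to the news functions, so that the vacuum emits coherent gravitational
waves. Both conclusions hold at second order in the curvature in the
equations.

The subsequent work has not removed this limitation. In ref. [4] the trace
anomaly was used to sum the terms with any number of Ricci scalars, but
the form factors of the Weyl tensor remained an input known to third
order. The energy of the created particles was obtained at lowest order in
ref. [5]. Refs. [6,7] treat the backreaction near flat spacetime. Without
any expansion, it is known that the $S$-matrix exists if the curvature has
compact support [8], and Hadamard states have been constructed on
asymptotically flat spacetimes [9,10]. The Hadamard property makes
$T^{vac}_{\mu\nu}$ finite at each point but does not give its rate of
decrease, and we know of no proof of the required rate for a general
background. There are two obstacles. With a nonzero mass, the conformal
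metric is not smooth at spatial infinity, so that regularity at $\scri$
does not follow from the initial data by a conformal mapping. With
classical radiation, there is no static state to subtract.

We overcome both obstacles and prove that, for any $\epsilon<1/2$,
\begin{equation}
T^{vac}_{\mu\nu}=\frac{F(u,n)}{r^2}\,\nabla_\mu u\nabla_\nu u
+O(r^{-2-\epsilon}) \tag{1.1}
\end{equation}
at $\scri$. Here $u$ is the retarded time, $r$ the luminosity distance,
$n$ the direction, and $F$ a smooth function. No symmetry or weakness of
the field is assumed, and a horizon may form. We next prove that the
correction of order $\hbar$ to the metric is itself asymptotically flat
and has finite news functions. The vertices with any number of legs obey a
corresponding constraint, whose cubic case is the cancellation found in
[1].

The second question is how much of the radiation belongs to the vacuum. As
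noted in [1], the contribution of the classical source has its own
correction of order $\hbar$. This correction depends on the constitution
of the source and could cancel the vacuum waves. We decide the question,
exactly in the curvature, for a source acting in a compact domain
$|t|+r\le\rho$. The news functions split into two orthogonal parts. One
can be changed at will by changing the response of the source. The other,
which we call irreducible, is given explicitly by the outgoing two-point
function. In particular, the energy of the waves satisfies
\begin{equation}
{\cal E}\ \ge\ \frac{8\pi}{\rho}\sum_{l\ge2}\sum_s
\frac{(l-2)!}{(l+2)!}\,E_{ls}^2 , \tag{1.2}
\end{equation}
where $E_{ls}$ are the spherical harmonic coefficients of the energy of
created particles per unit solid angle. Ref. [1] asks for a case in which
the vacuum stress induces waves while the classical source does not. With
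the aid of (1.2) we give one.

Several tools are borrowed. The auxiliary metrics of sec. 3 are the
deformations of Fulling, Narcowich and Wald [11], applied here at every
length scale. The energy estimate is of the type used in [12], and the
treatment of the harmonic gauge follows [13]. The relation between an
anisotropic flux and a permanent change of the strain is the classical
memory effect [14,15]. The higher time moments of the news are familiar
from the soft theorems and higher memory effects [16,17]. The
Cauchy--Schwarz inequality between memory and energy, which enters (1.2),
is also standard (see, e.g., [18]).

Sec. 2 fixes the model and the assumptions. Sec. 3 contains the main step,
a decomposition of the two-point function over scales. Eq. (1.1) and the
constraint on the vertices are derived in sec. 4, and the mean metric is
treated in sec. 5. The irreducible news functions are obtained in sec. 6,
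and the example in sec. 7. Appendix A proves the estimate for the wave
equation near $\scri$. Appendix B evaluates the retarded integrals.

\section{The expectation-value equations in a strong field}

We set $G=\hbar=1$, use the signature $(-+++)$, and keep the first order
in $\hbar$, as in [1]. The quantum field is a finite multiplet of real
scalars obeying
\begin{equation}
\Bigl(g^{\mu\nu}\nabla_\mu\nabla_\nu+P-\frac16R\Bigr)\varphi=0,\qquad
P=P_0+\Bigl(\frac16-\xi\Bigr)R. \tag{2.1}
\end{equation}
The derivative contains an arbitrary orthogonal connection, $P_0$ is an
arbitrary symmetric matrix, and $\xi$ is a constant. This is the operator
for which the form factors of [3] were calculated. We make three
assumptions about the background.

(a) It is smooth and globally hyperbolic, with Cauchy surfaces
${\mathbb R}^3$. The Ricci tensor, the connection and the potential vanish
outside a tube $r<r_0$. There the metric has the Bondi--Sachs form
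\begin{gather}
ds^2=-Vdu^2+2\Psi\,du\,dr+r^2f_{ab}(dx^a-U^adu)(dx^b-U^bdu), \tag{2.2}\\
V=1+O(r^{-1}),\qquad \Psi=-1+O(r^{-2}),\qquad U^a=O(r^{-2}). \notag
\end{gather}
The coefficients are smooth in $1/r$ up to $\scri$, and $f_{ab}$ tends to
the metric of the unit sphere ${\cal S}$ and has the same determinant. No
singularity is visible from $\scri$. That is, in the completed spacetime,
the causal past of a cut of $\scri$ is compact to the future of any
spacelike slice ending on $\scri$.

(b) The background is static in a domain that contains its own causal
past, a static Cauchy surface $\Sigma$, and the region $u\le u_0$,
$r\ge r_0$. In this region the Killing vector is $\partial_u$.

(c) The static background is stable, in the sense that its Euclidean Green
function satisfies
\begin{equation}
|G_E(x,x')|\le \mbox{const.}\,|x-x'|^{-2}. \tag{2.3}
\end{equation}
This is true of the Laplace--Beltrami operator [19]. By Kato's inequality
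[20] it is then true whenever $R/6-P\ge0$ and, by iteration, whenever the
negative part of $R/6-P$ is small.

The in-vacuum is the ground state of the static background. Let
$W(x,x')=\frac12\langle\{\varphi(x),\varphi(x')\}\rangle$. It is a
bisolution, i.e. a solution of (2.1) in each argument, and it has the
Hadamard form [11,21]. The tensor $T^{vac}_{\mu\nu}$ is obtained from $W$
by point splitting. Its finite renormalizations vanish outside the tube.
There a smooth addition $w$ to $W$ contributes
\begin{equation}
T_{\mu\nu}[w]=\tr\Bigl\{\Bigl(\nabla_{(\mu}\nabla'_{\nu)}
-\frac12g_{\mu\nu}\nabla^\alpha\nabla'_\alpha\Bigr)w\Big|_{x'=x}
+\xi(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)w(x,x)\Bigr\}. \tag{2.4}
\end{equation}

We shall use the following properties of Hadamard bisolutions [21--23].
Their data on a spacelike Cauchy surface are smooth off the diagonal. The
singularity on the diagonal is fixed by the local geometry. The Hadamard
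form is conformally invariant and propagates from a surface to its domain
of dependence. Moreover, the difference between a bisolution and the
truncated Hadamard series obeys wave equations whose sources are built out
of the background and have any required finite differentiability. The
propagation through a compact domain is therefore uniform over smoothly
bounded families of backgrounds, and smooth in their parameters.

Let $\Omega$ be a positive function equal to $1/r$ outside the tube. Put
$\hat g=\Omega^2g$ and $\hat W=W/(\Omega\Omega')$, and extend $\hat g$
smoothly across $\scri$. Eq. (2.1) is conformally invariant outside the
tube, so $\hat W$ obeys an equation with smooth coefficients. We call a
bisolution {\it regular} if, after this rescaling, it extends across
$\scri$ with the Hadamard form. Regularity on one spacelike slice ending
on $\scri$ persists to the future. The flat vacuum is regular, being the
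restriction of the vacuum of the Einstein cylinder. We do {\it not} assume
that $W$ is regular.

The mean metric is $g_{\mu\nu}+\gamma_{\mu\nu}$ with $\gamma=O(\hbar)$.
Outside the tube,
\begin{equation}
\delta\Bigl(R_{\mu\nu}-\frac12g_{\mu\nu}R\Bigr)[\gamma]
=8\pi T^{vac}_{\mu\nu}. \tag{2.5}
\end{equation}
Inside, there is also the response of the source. Until sec. 6 we require
of this response only that it be retarded and confined to the tube, and
that $\gamma$ be smooth.

Below, $u_1>u_0$ is fixed but arbitrary, and $X$ denotes any product of
$\partial_u$, $r\partial_r$ and the generators of rotations of ${\cal S}$.
An estimate $O(r^{-p})$ refers to the components in an asymptotically
Cartesian orthonormal frame. It is uniform in $u_0\le u\le u_1$ and
remains valid after the action of any $X$.

\section{The two-point function at $\scri$}

We shall represent $W$ as a locally finite sum
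\begin{equation}
W=W_{reg}+\sum_{j,k\ge0}w_{jk}, \tag{3.1}
\end{equation}
where $W_{reg}$ is regular, and $w_{jk}$ is a smooth bisolution which
varies on the scale $\lambda_j=2^j\lambda_0$ in its first argument and
$\lambda_k$ in the second. The length $\lambda_0$ is taken much larger
than $r_0$, $|u_0|$, $|u_1|$ and the lengths characterizing the metric.

Let $\zeta(y)$ be smooth, zero for $y\le1/2$ and one for $y\ge1$. Put
$\zeta_j=\zeta(r/\lambda_j)$, and $\zeta_j=0$ in the tube. The functions
$\kappa_0=1-\zeta_1$ and $\kappa_j=\zeta_j-\zeta_{j+1}$, $j\ge1$, form a
partition of unity. Denote by $[\alpha,\beta]W$ the bisolution whose
Cauchy data are those of $W$ multiplied by $\alpha(x)\beta(x')$. With the
data taken on $\Sigma$, define
\begin{equation}
w_{jk}=[\kappa_j,\kappa_k]W\quad(|j-k|\ge3),\qquad
W_j=\sum_{|k-j|\le2}[\kappa_j,\kappa_k]W. \tag{3.2}
\end{equation}
The sum of all these terms is $W$.

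The data of $W$ on $\Sigma$ are given by $G_E$ and its time derivatives at
equal times. For $|j-k|\ge3$, eq. (2.3) bounds $rr'G_E$ on the support of
$\kappa_j\kappa_k'$ by a multiple of
$\lambda_j\lambda_k/\max(\lambda_j,\lambda_k)^2=2^{-|j-k|}$. Interior
elliptic estimates give the same bound for all derivatives with respect to
$x/\lambda_j$ and $x'/\lambda_k$. For $|j-k|\le2$, rescale all lengths by
$\lambda_j$. Then $G_E$ minus the truncated Hadamard series is uniformly
integrable by (2.3), and it obeys an elliptic equation in the pair of
points with a uniformly differentiable source. Thus the data of $W_j$ are
the Hadamard singularity times $\kappa_j(x)$, plus a remainder which is
smooth uniformly in $j$.

These singularities extend to spatial infinity, and we remove them scale
by scale. Use the variables
\begin{equation}
u/\lambda_j,\qquad \lambda_j/r,\qquad n. \tag{3.3}
\end{equation}
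In the static domain, for $r\ge\lambda_j/100$, the metric $\hat g$ written
in these variables is smooth up to $\scri$ and tends with all derivatives
to its flat form as $\lambda_j\to\infty$. This is seen from (2.2), whose
coefficients do not depend on $u$ there. On $\Sigma$ we have
$u=-r+O(\log r)$.

Choose a spacelike surface $\Sigma_j$ that coincides with $\Sigma$ for
$r\le10\lambda_j$, ends on $\scri$ at $u=-20\lambda_j$, and lies to the
future of $\Sigma_{j+1}$. In flat spacetime all these surfaces can be
obtained by dilating one convex surface. We take small deformations of
those, so that $\Sigma_j$ has a smooth limit in the variables (3.3).

Next introduce the auxiliary metrics
\begin{equation}
g_j=\eta+\beta(u/\lambda_j,r/\lambda_j)\,(g-\eta),\qquad
\eta=-du^2-2\,du\,dr+r^2d{\cal S}^2. \tag{3.4}
\end{equation}
The smooth function $\beta$ is zero if $u\le-40\lambda_j$ or
$r\le\lambda_j/100$. It is one if $u\ge-30\lambda_j$ and
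$r\ge\lambda_j/50$. These metrics need not satisfy any field equation. Let
$W^{(j)}$ be the bisolution of the conformally invariant equation in the
metric $g_j$ which equals the flat vacuum for $u<-40\lambda_j$. That flat
region contains a whole spacelike slice ending on $\scri$. Therefore
$W^{(j)}$ is regular. In the variables (3.3) it is so uniformly in $j$, up
to the surfaces $\Sigma_j$ and $\Sigma_{j-1}$.

Taking the data on $\Sigma_j$ and evolving them in the true background,
put
\begin{equation}
Y_j=[\zeta_j,\zeta_{j-2}]W^{(j)},\qquad j\ge1. \tag{3.5}
\end{equation}
Near the support of these data, $g_j=g$. Now define
\begin{equation}
w_{jj}=W_j+Y_{j+1}-Y_j\quad(j\ge1),\qquad W_{reg}=W_0+Y_1, \tag{3.6}
\end{equation}
and set to zero the $w_{jk}$ not yet defined. On any compact set, $Y_j$
vanishes for large $j$. The sum telescopes and gives (3.1) in the future
of $\Sigma_1$.

Consider the data of $w_{jj}$ on $\Sigma_j$. The data of $W_j$ are the
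same as on $\Sigma$, since they are supported in $r,r'\le8\lambda_j$. The
data of $Y_{j+1}$ are those of $W^{(j+1)}$ times
$\zeta_{j+1}(x)\zeta_{j-1}(x')$. Indeed, $g_{j+1}=g$ between
$\Sigma_{j+1}$ and $\Sigma_j$, and these factors differ from one only
where the two surfaces coincide. In each of the three terms of $w_{jj}$,
the factor depending on $x'$ equals one near the support of the factor
depending on $x$. Hence the three terms have one and the same Hadamard
singularity, multiplied respectively by $\kappa_j(x)$, $\zeta_{j+1}(x)$
and $-\zeta_j(x)$. {\it These factors add up to zero.} In $W_{reg}$ the
corresponding factors add up to one, so that $W_{reg}$ is regular.

We have obtained the following. The data of $\hat w_{jk}$ on
$\Sigma_j\times\Sigma_k$ are smooth up to $\scri$. In the variables (3.3)
for each point, every derivative of these data is bounded by
$\mbox{const.}\,2^{-|j-k|}$. They vanish for $r<\lambda_j/8$ if $j\ge3$,
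and similarly in the second argument.

It remains to evolve these data. Let $\chi=r\varphi$ be a solution of the
equation in one variable whose data on $\Sigma_j$, $j\ge3$, are uniformly
smooth in the variables (3.3) and vanish for $r<\lambda_j/8$. Along the
ingoing radial rays $u+2r$ is constant up to $O(\log r)$. Hence $\chi=0$
for $r<\lambda_j/20$, $u\le u_1$, and the solution never reaches the tube.
Up to $u=u_0$ it obeys a wave equation with uniformly smooth coefficients
in a compact domain of the variables (3.3). Therefore
\begin{equation}
|X\chi|\le c,\qquad |r\partial_rX\chi|\le c\,\lambda_j/r
\qquad(u=u_0). \tag{3.7}
\end{equation}
Here and below, $c$ depends on $X$ but not on $j$ or $k$.

For $u_0\le u\le u_1$ the metric contains classical waves. In this region
the bound (A.4) of appendix A, inserted in eq. (A.1), gives the first of
the estimates
\begin{equation}
\begin{array}{ll}
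|r\partial_r\partial_uX\chi|\le c\,r^{-1/2},\qquad &
|\partial_uX\chi|\le c\,\lambda_j^{-1/2},\\[4pt]
|r\partial_rX\chi|\le c\,(\lambda_j/r)^{1/2}, & |X\chi|\le c.
\end{array} \tag{3.8}
\end{equation}
The second follows by integration over $r$ from $\lambda_j/20$. The other
two follow by integration over $u$ with the data (3.7). For $j<3$ the
solution is smooth up to $\scri$, and (3.8) is immediate.

The constants in (3.8) are bounded by finitely many derivatives of the
data, so the estimates can be applied to the two arguments in turn. Since
$(\lambda_k/\lambda_j)^{1/2}\le2^{|j-k|/2}$, we find at $r'=r$
\begin{align}
|XX'\hat w_{jk}|&\le c\,2^{-|j-k|}, \tag{3.9}\\
|(r\partial_r+r'\partial_{r'})\,\partial_uXX'\hat w_{jk}|
&\le c\,2^{-|j-k|/2}\,r^{-1/2}. \tag{3.10}
\end{align}
Eq. (3.10) holds also with $\partial_{u'}$ in place of $\partial_u$.

\section{The asymptotic flatness constraints to all orders}

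We begin with the contribution of $W_{reg}$ at $\xi=1/6$. In a Ricci-flat
region, the conformal transformation law of the renormalized stress tensor
[24] has the form
\begin{equation}
T_{\mu\nu}=\Omega^2\Bigl\{\hat T_{\mu\nu}+\hat H_{\mu\nu}
+c_0\Bigl(\hat\nabla^\alpha\hat\nabla^\beta
+\frac12\hat R^{\alpha\beta}\Bigr)
(\hat C_{\mu\alpha\nu\beta}\log\Omega)\Bigr\}. \tag{4.1}
\end{equation}
Here $\hat T$ is calculated in the metric $\hat g$, $\hat H$ is a local
polynomial in its curvature and the derivatives of the curvature, and
$c_0$ is a number. Both $\hat T$ and $\hat H$ are smooth at $\scri$.

The Weyl tensor is $\hat C=\Omega K$ with $K$ smooth [25]. The coefficient
of the undifferentiated logarithm in (4.1) is the Bach tensor, which
vanishes for a metric conformal to a vacuum one. Thus
\begin{equation}
T_{\mu\nu}=c_0\Omega K_{\mu\alpha\nu\beta}N^\alpha N^\beta
+\Omega^2\times(\mbox{smooth tensor}),\qquad
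N^\alpha=\hat\nabla^\alpha\Omega. \tag{4.2}
\end{equation}
The physical components are obtained by contracting with $\partial_u$,
$\Omega\partial_a$ and $\partial_r=-\Omega^2\partial_\Omega$. Since
$N=\partial_u+O(\Omega^2)$, the antisymmetry of $K$ makes all components
of the first term $O(r^{-3})$. In the second term only the $uu$ component
can be larger. Hence (4.2) has the form (1.1).

For other $\xi$ one adds
$(\xi-1/6)(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\langle\varphi^2\rangle$.
For a regular bisolution $\langle\varphi^2\rangle$ is $\Omega^2$ times a
smooth function [24], and the addition has the same form.

Now take $w=\sum w_{jk}$. In an orthonormal frame, $\nabla_\mu$ equals
$(\nabla_\mu u)\partial_u$ plus $1/r$ times a bounded combination of the
operators $X$. Since $(\nabla u)^2=0$, eq. (2.4) becomes
\begin{equation}
T_{\mu\nu}[w]=\frac{\Phi}{r^2}\nabla_\mu u\nabla_\nu u+\ldots,\qquad
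\Phi=\tr\bigl[\partial_u\partial_{u'}
-\xi(\partial_u+\partial_{u'})^2\bigr]\hat w\Big|_{x'=x}. \tag{4.3}
\end{equation}
The dots stand for $r^{-3}$ times bounded combinations of $XX'\hat w$. At
a given $r$, only the terms with $j,k\le\log_2r+\mbox{const.}$ are
present. By (3.9) the dots are $O(r^{-3}\log r)$, and by (3.10)
\begin{equation}
r\partial_r\Phi=O(r^{-1/2}\log r). \tag{4.4}
\end{equation}
Therefore $\Phi$ has a smooth limit at $\scri$ and differs from it by
$O(r^{-1/2}\log r)$. {\it This proves (1.1) for every background
satisfying (a)--(c).} In the static domain, the uniform bound on the
remainder in $W_j$ gives the stronger result
$T^{vac}_{\mu\nu}=O(r^{-4})$.

To pass to the vertices, let the background be flat and trivial outside a
compact set interior to
\begin{equation}
{\cal K}=\{|t|+r\le\rho\}. \tag{4.5}
\end{equation}
Eq. (2.1) is then the flat wave equation with a right-hand side supported
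in ${\cal K}$. By Huygens' principle, $\varphi$ differs from the free
in-field only for $|u|\le\rho$, where $u=t-r$. The same is therefore the
support of $T^{vac}_{\mu\nu}$. Multiply the deviation of the background
from the trivial one by a parameter, and let $T^{(N)}_{\mu\nu}$ be the
Taylor coefficient of order $N-1$. It is the retarded $N$-point vertex with
$N-1$ legs smeared with test functions. In this case $W$ itself is regular
and is smooth in the parameter. Hence each $T^{(N)}_{\mu\nu}$ satisfies
(1.1) with some $F_N$.

Take the Fourier transform with $e^{i\omega t-i\bk\cdot\bx}$, and put
$\bk=|\bk|n$. The angular integral is done with the aid of
\[
\int d^2{\cal S}'\,e^{-i|\bk|r\,n\cdot n'}y(n')
=\frac{2\pi i}{|\bk|r}\Bigl[e^{-i|\bk|r}y(n)-e^{i|\bk|r}y(-n)\Bigr]
+O(r^{-2}).
\]
Near a point of the light cone with $\omega=|\bk|>0$, all radial integrals
converge uniformly except $\int^\infty dr\,r^{-1}e^{i(\omega-|\bk|)r}$.
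Consequently, for every $N$,
\begin{equation}
\tilde T^{(N)}_{\mu\nu}(k)=-\frac{2\pi i}{\omega^3}\,
\tilde F_N(\omega,n)\,k_\mu k_\nu\log(k^2-i0)
+(\mbox{continuous function}). \tag{4.6}
\end{equation}
{\it There is no pole, the logarithm is longitudinal, and the transverse
components have finite limits on the light cone.}

In the notation of [1], the $1/\Box$ terms would produce at $N=3$ a pole
with the residue
$2k^{(\mu}k_\alpha A^{\nu)\alpha}-g^{\mu\nu}k_\alpha k_\beta
A^{\alpha\beta}$. By (4.6) it vanishes. Its trace gives
$k_\alpha k_\beta A^{\alpha\beta}=0$, and then $k_\alpha A^{\alpha\mu}=0$.
This is the transversality condition (4.25) of [1] on the light cone,
obtained without calculating a form factor.

\section{The news functions. Asymptotic flatness of the mean metric}

The decrease of $T^{vac}_{\mu\nu}$ does not by itself settle the behaviour
of the metric, because $\gamma$ is coupled also to the $1/r$ curvature of
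the classical waves. We now solve (2.5) near $\scri$.

As initial data we take a static $\gamma=O(r^{-1-\epsilon})$ in the
harmonic gauge. The absence of a $1/r$ term means that the background has
been given the full ADM mass of the mean metric. By solving a wave
equation for the gauge vector with zero data, we impose the harmonic gauge
everywhere. With
$\bar\gamma_{\mu\nu}=\gamma_{\mu\nu}-\frac12g_{\mu\nu}
\gamma^\alpha_\alpha$, we then have outside the tube
\begin{equation}
\Box\bar\gamma_{\mu\nu}+2R_{\mu\alpha\nu\beta}\bar\gamma^{\alpha\beta}
=-16\pi T^{vac}_{\mu\nu},\qquad \nabla^\mu\bar\gamma_{\mu\nu}=0. \tag{5.1}
\end{equation}
Put $\chi_{\mu\nu}=r\bar\gamma_{\mu\nu}$ and $\ell_\mu=\nabla_\mu u$. Let
$m=e_\theta+ie_\phi$ be the complex tangent to the sphere at infinity,
continued by parallel transport along the rays. By appendix A, the first
equation in (5.1) has the form
\begin{equation}
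2\partial_u\partial_r\chi=r^{-2}L\chi+r^{-1}A\chi
+16\pi r|\Psi|T^{vac},\qquad
(A\chi)_{\mu\nu}=2\Bigl(\lim_{r\to\infty}rR_{\mu\alpha\nu\beta}\Bigr)
\chi^{\alpha\beta}. \tag{5.2}
\end{equation}
By (1.1) its source is $O(1/r)$, and (A.4) gives $\chi=O(r^{1/2})$. Thus
the term with $L$ is $O(r^{-3/2})$.

The gauge condition expresses $\partial_u(\ell^\mu\chi_{\mu\nu})$ as $1/r$
times a bounded combination of $X\chi$. Integrating from $u_0$, we get
\begin{equation}
\ell^\mu\chi_{\mu\nu}=O(r^{-\epsilon}). \tag{5.3}
\end{equation}
By the peeling property [25], the limit in (5.2) is
$\psi\,(\ell\wedge m)_{\mu\alpha}(\ell\wedge m)_{\nu\beta}+\mbox{c.c.}$
with a smooth $\psi(u,n)$. Hence, by (5.3) and (1.1),
\begin{equation}
2\partial_u\partial_r\chi_{\mu\nu}=\frac{\ell_\mu\ell_\nu}{r}
\bigl[16\pi F+4\,\mbox{Re}(\psi\chi_{mm})\bigr]+O(r^{-1-\epsilon}),
\tag{5.4}
\end{equation}
where $\chi_{mm}=m^\mu m^\nu\chi_{\mu\nu}$.

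Integrate (5.4) over $u$ and then over $r$. Every tetrad component except
the coefficient of $\ell_\mu\ell_\nu$ has a limit, approached as
$O(r^{-\epsilon})$. This includes $\chi_{mm}$. Inserting its limit in
(5.4), we find that the remaining coefficient behaves in the same way
apart from a term $B(u,n)\log r$. That term is removed by the gauge
transformation
\begin{equation}
\gamma_{\mu\nu}\to\gamma_{\mu\nu}+2\nabla_{(\mu}v_{\nu)},\qquad
v_\mu=-\ell_\mu\frac{\log r}{2r}\int_{u_0}^uB\,du, \tag{5.5}
\end{equation}
whose other contributions are $O(r^{-2}\log r)$. We arrive at
\begin{equation}
\gamma_{\mu\nu}=\frac{c_{\mu\nu}(u,n)}{r}+O(r^{-1-\epsilon}). \tag{5.6}
\end{equation}

By (5.3), $c_{\ell\ell}=c_{\ell m}=c_{mm^*}=0$. Thus the light cones
acquire no additional logarithmic displacement, and the $1/r$ term in the
variation of the Riemann tensor contains only $\partial_u^2c_{mm}$ and its
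conjugate. In the normalization of [1], where the energy flux is
$(4\pi)^{-1}\int d^2{\cal S}\,|\partial_u\bC|^2$, the correction to the
complex news function is
\begin{equation}
\frac{\partial}{\partial u}\,\delta\bC
=\frac14\frac{\partial}{\partial u}\,c_{mm}. \tag{5.7}
\end{equation}
{\it The mean metric is asymptotically flat at order $\hbar$, and its news
functions are finite and smooth at every retarded time.}

\section{The irreducible vacuum news functions}

We return to backgrounds that are trivial outside the domain ${\cal K}$ in
(4.5) and arbitrarily strong inside. There are no classical waves, and we
write $\bC$ for $\delta\bC$.

Continue the out-field to the whole of Minkowski space as a free field.
Let $w^{out}$ be its two-point function in the in-vacuum minus that of the
flat vacuum. This is a smooth bisolution determined by the Bogoliubov
transformation. Put $T^{out}_{\mu\nu}=T_{\mu\nu}[w^{out}]$. By Huygens'
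principle, $T^{out}$ is supported in $\bigl||t|-r\bigr|\le\rho$. Outside
${\cal K}$ we have $T^{vac}=\vartheta(t)T^{out}$, where $\vartheta$ is the
step function.

We admit any response of the source that is confined to $r\le\rho$,
vanishes in the past of ${\cal K}$, and has no stresses, i.e. no spatial
components, outside ${\cal K}$. The source may lose energy and momentum.
Let $8\pi\Theta_{\mu\nu}$ be the Einstein tensor of $\gamma$ linearized
about the {\it flat} metric. It is conserved in the flat sense, and
\begin{equation}
\Theta_{ij}=\vartheta(t)\,T^{out}_{ij}+\sigma_{ij},\qquad
\mbox{supp}\,\sigma\subset{\cal K}. \tag{6.1}
\end{equation}
The tensor $\sigma$ contains the response of the source, the interior
vacuum stress, and the coupling of $\gamma$ to the background.

Admissible responses exist. To obtain one, multiply $T^{out}_{ij}$ by a
smoothed step function and determine $\Theta_{0\mu}$ by integrating the
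conservation law in time. In the same way, any smooth $\sigma_{ij}$
supported in ${\cal K}$ can be added to (6.1) by changing the response.

By appendix B,
\begin{equation}
\bC=\int d^3\bx\,\Theta_{mm}(u+n\cdot\bx,\bx)=\bC_0+\bC_\sigma, \tag{6.2}
\end{equation}
where the two terms correspond to those in (6.1), and
\begin{equation}
\bC_0(u,n)=\int_{t>0}d^4x\;\delta(u-t+n\cdot\bx)\,T^{out}_{mm}(x).
\tag{6.3}
\end{equation}
It is shown there that $\bC=0$ for $u<-\rho$, and that for all $u>\rho$
\begin{equation}
\bC=\Delta\bC(n)=\int d^2{\cal S}'\,
\frac{(m\cdot n')^2}{1-n\cdot n'}\,E(n'). \tag{6.4}
\end{equation}
Here $E(n)$ is the energy of the created particles per unit solid angle.
The same statements hold for $\bC_0$. Thus the news functions vanish
outside $|u|\le\rho$: the vacuum waves have no tail.

Let $Y_{ls}$ be real orthonormal spherical harmonics, and $D_a$ the
derivative on ${\cal S}$. Expand
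\begin{equation}
\partial_u\bC=\sum_{l\ge2}\sum_s\bigl(N^E_{ls}+iN^B_{ls}\bigr)\,
{}_2Y_{ls},\qquad
{}_2Y_{ls}=\sqrt{\frac{(l-2)!}{(l+2)!}}\;m^am^bD_aD_bY_{ls}, \tag{6.5}
\end{equation}
with real $N^{E}_{ls}(u)$ and $N^{B}_{ls}(u)$. The ${}_2Y_{ls}$ are
orthonormal. We shall determine which functions (6.5) can be produced by
$\sigma$. Its time moments are
\begin{equation}
\int du\,u^k\partial_u\bC_\sigma
=-k\,m^im^j\int d^4x\,(t-n\cdot\bx)^{k-1}\sigma_{ij}(x). \tag{6.6}
\end{equation}
The coefficients on the right are real Cartesian tensors of rank at most
$k+1$. They contain no multipoles with $l>k+1$. The multipole $l=k+1$
comes from the symmetric traceless part and is of type $E$. Hence $\sigma$
does not contribute to the numbers
\begin{equation}
\begin{split}
q^E_{lsk}&=\int_{-\rho}^{\rho}du\,P_k(u/\rho)\,N^E_{ls}(u),\qquad
0\le k\le l-2,\\
q^B_{lsk}&=\int_{-\rho}^{\rho}du\,P_k(u/\rho)\,N^B_{ls}(u),\qquad
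0\le k\le l-1,
\end{split} \tag{6.7}
\end{equation}
where $P_k$ are the Legendre polynomials. These numbers can be calculated
from (6.3) alone.

There are no other such invariants. Let $S_{i_1\ldots i_l}$ be a real
symmetric traceless tensor, and $y(t)$ a smooth function supported in
$(-\rho,\rho)$. The point multipoles (cf. [26])
\begin{equation}
\begin{split}
\sigma_{ij}&=y(t)\,S_{iji_3\ldots i_l}
\partial_{i_3}\cdots\partial_{i_l}\delta(\bx),\\
\sigma_{ij}&=y(t)\,\varepsilon_{pq(i}S_{j)qi_3\ldots i_l}
\partial_p\partial_{i_3}\cdots\partial_{i_l}\delta(\bx)
\end{split} \tag{6.8}
\end{equation}
give in (6.2), respectively, $N^E_{ls}\propto y^{(l-1)}$ and
$N^B_{ls}\propto y^{(l)}$. In the second case we used $m\times n=im$. The
$p$th derivatives of test functions are dense in the subspace of
$L^2(-\rho,\rho)$ orthogonal to the polynomials of degree less than $p$.
The delta function can be approximated by smooth spherical functions.
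Therefore the news functions produced by smooth $\sigma$ are dense among
all those for which the numbers (6.7) vanish.

The irreducible news function is thus the orthogonal projection
\begin{equation}
\frac{\partial\bC_{irr}}{\partial u}=\sum_{l,s,k}\frac{2k+1}{2\rho}
\bigl(q^E_{lsk}+iq^B_{lsk}\bigr)P_k(u/\rho)\;{}_2Y_{ls},\qquad |u|<\rho,
\tag{6.9}
\end{equation}
in which the $q$ are set to zero outside the ranges (6.7). For the energy
of the waves we obtain
\begin{gather}
{\cal E}={\cal E}_{irr}+\frac1{4\pi}\int du\,d^2{\cal S}\,
\bigl|\partial_u(\bC-\bC_{irr})\bigr|^2, \tag{6.10}\\
{\cal E}_{irr}=\frac1{8\pi\rho}\sum_{l,s,k}(2k+1)
\bigl[(q^E_{lsk})^2+(q^B_{lsk})^2\bigr]. \tag{6.11}
\end{gather}
{\it The quantities (6.9) and (6.11) are exact in the curvature and
independent of the response of the source, and ${\cal E}_{irr}$ is the
infimum of the radiated energy over all admissible responses.}

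The terms with $k=0$ follow from (6.4). With $z=n\cdot n'$, its kernel
equals $m^am^bD_aD_b[(1-z)\log(1-z)]$. For $l\ge2$, Rodrigues' formula
gives
\[
\int_{-1}^1dz\,P_l(z)(1-z)\log(1-z)
=\frac{(l-2)!}{2^l\,l!}\int_{-1}^1dz\,(1-z)(1+z)^l
=4\,\frac{(l-2)!}{(l+2)!}.
\]
Writing $E(n)=\sum E_{ls}Y_{ls}$, we find
\begin{equation}
q^E_{ls0}=8\pi\sqrt{\frac{(l-2)!}{(l+2)!}}\;E_{ls},\qquad q^B_{ls0}=0.
\tag{6.12}
\end{equation}
Keeping only these terms in (6.11) proves (1.2). Any anisotropy with
$l\ge2$ in the created energy forces a coherent radiation, whether or not
this energy has a quadrupole component.

\section{A source that radiates only through the vacuum}

The backgrounds of sec. 6 have zero ADM mass. For an example with positive
energy, take a static spherical fluid star of small mass $M$. In its
interior, where the density is positive, add to the metric
\begin{equation}
\delta g_{ij}=h\,e_{ij}\,f(t)\,b(r/\Lambda),\qquad
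e_{ij}=\mbox{diag}\bigl(-\tfrac12,-\tfrac12,1\bigr), \tag{7.1}
\end{equation}
with nonzero smooth functions $f$ and $b$ of compact support. Let
$T_{source}^{\mu\nu}$ be defined by the Einstein equations. For small $h$
it satisfies the dominant energy condition. Outside the star the metric is
exactly Schwarzschild at all times, so there is no classical radiation at
any order. Secs. 3--5 apply to this background. We take one scalar field
with $P_0=0$ and any $\xi$.

In this section we expand in $M$ and $h$, as one does in [1]. We assume
that the response of the source admits this expansion, is covariant under
rotations, and is admissible at order $M^0$. The terms of orders $h^0$ and
$h^1$ then carry only the multipoles $l=0$ and $l=2$. The multipole $l=4$
of the news begins at order $h^2M^0$, which is governed by sec. 6.

At this order $E(n)$ is determined by the Born amplitude for creating a
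pair,
\begin{equation}
{\cal A}(\bp,\bp')=-ih\,\tilde f(|\bp|+|\bp'|)\,\tilde b(\bq)\,
e_{ij}(p^ip'^j-\xi q^iq^j),\qquad \bq=\bp+\bp'. \tag{7.2}
\end{equation}
Here $\tilde b$ is the spatial Fourier transform of $b(r/\Lambda)$. Let
${\cal V}=\int d^3\bx\,b^2$. As $\Lambda\to\infty$ at fixed $f$, we have
$|\tilde b|^2/{\cal V}\to(2\pi)^3\delta(\bq)$. Integrating
$|\bp||{\cal A}|^2$ over the phase space at a fixed direction of $\bp$,
and using $e_{ij}n^in^j=P_2(\cos\theta)$, we obtain
\begin{gather}
E(n)=\frac{5E}{4\pi}P_2^2
=\frac{E}{4\pi}\Bigl(1+\frac{10}7P_2+\frac{18}7P_4\Bigr), \tag{7.3}\\
E=\frac{h^2{\cal V}}{40\pi^2}\int_0^\infty d\omega\,\omega^5
|\tilde f(2\omega)|^2. \tag{7.4}
\end{gather}
The corrections, relative to $E$, vanish as $\Lambda\to\infty$. The
pattern (7.3) agrees with the energy one-point function of a scalar field
[27], and (7.4) with the creation rate of [28].

Since $m^am^bD_aD_bP_l=\sin^2\theta\,P_l''$, eq. (6.12) gives
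\begin{equation}
\Delta\bC=\frac E4\,\sin^2\theta\,(1+3\cos^2\theta). \tag{7.5}
\end{equation}
The right-hand side of (1.2) equals $4E^2/(105\rho)$. Of this,
$E^2/(245\rho)$ comes from $l=4$, where there are no terms of lower order.
For large but finite $\Lambda$ this contribution remains nonzero. The star
(7.1) therefore emits gravitational waves through the vacuum, and no
admissible response can cancel them.

We close with the limits of these results. They concern the first order in
$\hbar$, and the estimates of secs. 3--5 are not claimed to be uniform as
$u\to\infty$. For spinor, vector and graviton loops the connection does
not vanish outside the tube, and these loops are not covered by secs.
3--5 on a general background. The closed expressions (6.9) and (6.11) are
established for a flat exterior only.

\section*{Appendix A. The wave equation near null infinity}

In the metric (2.2), the nonzero components of the inverse metric are
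$g^{ur}=1/\Psi$, $g^{rr}=V/\Psi^2$, $g^{ra}=U^a/\Psi$ and
$g^{ab}=f^{ab}/r^2$. For a scalar $\chi$ this gives
$r|\Psi|\Box(\chi/r)=-2\partial_u\partial_r\chi+r^{-2}L\chi$, where
\[
L=\frac{V}{|\Psi|}\,r^2\partial_r^2+|\Psi|f^{ab}D_aD_b
-2r^2U^aD_a\partial_r+L_1 .
\]
The operator $L_1$ is of first order in $r\partial_r$ and $D_a$, with
coefficients $O(1)$. It is essential that $L$ contains no $\partial_u$.

For a tensor, use an asymptotically Cartesian frame which is parallel
along the rays. It differs from the tetrad of [29] by an $r$-independent
rotation. Its connection coefficients are $O(1/r)$ and vanish along
$\partial_r$. They change only $L_1$, which becomes a matrix. The
$O(r^{-2})$ part of the Riemann tensor in (5.1) can also be included in
$L_1$. Thus both equations used in the text are of the form
\begin{equation}
2\partial_u\partial_r\chi=r^{-2}L\chi+r^{-1}A(u,n)\chi+J, \tag{A.1}
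\end{equation}
with $A=J=0$ for the scalar field.

Suppose first that $\chi=0$ for $r\le r_1$, with $r_1$ sufficiently large.
Let $\|\cdot\|$ be the $L^2$ norm with the measure $dr\,d^2{\cal S}$.
Multiply (A.1) by $\partial_r\chi$ and integrate over the region
$r+u\le\mbox{const.}$ at fixed $u$. On integrating by parts, the term
with $f^{ab}$ yields $-r^{-3}|D\chi|^2(1+O(1/r))$. The terms with $V$ and
$U^a$ yield bounded multiples of $|\partial_r\chi|^2$. The contribution of
the moving boundary is
\[
-\Bigl(1-\frac{V}{2|\Psi|}\Bigr)|\partial_r\chi|^2
-\frac{|\Psi|}{2r^2}f^{ab}D_a\chi\cdot D_b\chi\ \le\ 0.
\]
Hence
\begin{equation}
\frac{d}{du}\|\partial_r\chi\|^2+\frac12\|r^{-3/2}D\chi\|^2
\le c\Bigl(\|\partial_r\chi\|^2+\|r^{-2}D\chi\|^2
+\|r^{-1}\chi\|^2+\|J\|^2\Bigr). \tag{A.2}
\end{equation}
For large $r_1$ the second term on the right is absorbed on the left. By
Hardy's inequality, $\|r^{-1}\chi\|\le2\|\partial_r\chi\|$. Gronwall's
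lemma then bounds $\|\partial_r\chi\|$ on $[u_0,u_1]$ independently of the
position of the boundary, which can be sent to infinity.

Now multiply (A.1) by $r$ and apply an operator $X$ of order at most $p$.
Since $L$ contains no $\partial_u$, each commutator term is $1/r$ times an
operator of type $L_1$, or a bounded matrix, acting on derivatives
$X\chi$ of order at most $p$. The collection of these derivatives thus
satisfies a system of the same form (A.1). Summing over all $X$ of order
at most $p$, we get
\begin{equation}
\sum_X\|\partial_rX\chi\|^2\le c\sum_X\Bigl(
\|\partial_rX\chi\|^2_{u=u_0}+\int_{u_0}^{u_1}du\,\|XJ\|^2\Bigr). \tag{A.3}
\end{equation}
If the right-hand side is finite for all $p$, the Cauchy--Schwarz
inequality in $r$ and the Sobolev inequality on ${\cal S}$ give
\begin{equation}
|X\chi|\le c\,r^{1/2}. \tag{A.4}
\end{equation}

For the data (3.7), the right-hand side of (A.3) is bounded uniformly in
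$j$. In sec. 5, $\chi$ does not vanish at small $r$. There we multiply it
by a smooth function that vanishes for $r\le r_1$ and equals one for
$r\ge2r_1$. This adds to $J$ a smooth term of compact support, so (A.4)
holds again.

\section*{Appendix B. Integrals over null hyperplanes}

In sec. 6, up to a gauge transformation, $\bar\gamma_{\mu\nu}$ is four
times the flat retarded potential of $\Theta_{\mu\nu}$. Parametrize the
past light cone of the point $(u,r,n)$ by $u'$, $r'$ and the azimuth
$\phi'$ about $n$. With $\tau=u-u'>0$,
\begin{gather}
\frac r4\,\gamma_{mm}=\int du'\,d\phi'\int_{\tau/2}^{r+\tau/2}
r'dr'\;\Theta_{mm}(u',r',n'), \tag{B.1}\\
1-n\cdot n'=\frac\tau{r'}\Bigl(1-\frac{r'-\tau/2}{r}\Bigr)
\le\frac\tau{r'}. \notag
\end{gather}
Only $|u'|\le\rho$ contributes. Since $|m\cdot n'|^2\le2\tau/r'$, eq.
(1.1) bounds the integrand at large $r'$ by a multiple of
$r'^{\,-1-\epsilon}$, uniformly in $r$. The limit $r\to\infty$ can
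therefore be taken under the integral sign, and it gives (6.2). The same
argument applies to the time derivatives.

On ${\cal K}$, and on the support of $T^{out}$ at $t>0$, we have
$t-n\cdot\bx\ge-\rho$. Hence $\bC=0$ for $u<-\rho$. On ${\cal K}$, and on
the support of $T^{out}$ at $t<0$, we have $t-n\cdot\bx\le\rho$. Hence,
for $u>\rho$, $\bC$ is the integral of $T^{out}_{mm}$ over the entire
hyperplane. The term with $\xi$ in (2.4) is a total derivative along $m$
and drops out.

To evaluate the remaining term, take a real free solution
\[
\varphi=\int\frac{d^3\bp}{(2\pi)^32|\bp|}
\bigl(a(\bp)e^{ipx}+\mbox{c.c.}\bigr).
\]
On the hyperplane, $px=-|\bp|u+(\bp-|\bp|n)\cdot\bx$. Apart from the ray
along $n$, the map $\bp\mapsto\bp-|\bp|n$ is one to one onto a half-space,
with the Jacobian $1-n\cdot\bp/|\bp|$. The positive and negative
frequencies occupy opposite half-spaces, and Plancherel's theorem gives
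\begin{equation}
\int d^3\bx\,(m\cdot\partial\varphi)^2\Big|_{t=u+n\cdot\bx}
=\int\frac{d^3\bp}{(2\pi)^32|\bp|}\,|a(\bp)|^2\,
\frac{(m\cdot\bp)^2}{|\bp|-n\cdot\bp}. \tag{B.2}
\end{equation}
This does not depend on $u$. The same calculation bounds the integral of
$|m\cdot\partial\varphi|^2$ by twice the energy. So (B.2) extends, as a
bilinear identity, to all solutions of finite energy.

The data of $w^{out}$ at $t=0$ are smooth and vanish when both points are
outside $r\le\rho$. When one point recedes to infinity, they are obtained
by applying a distribution of compact support to the flat two-point
function. They decrease like $r^{-2}$, and their derivatives like
$r^{-3}$. Expanding in a Fourier series in the other point represents
$w^{out}$ as a sum of products of solutions, absolutely convergent in the
energy norm. Thus (B.2) applies to $w^{out}$, with $|a(\bp)|^2$ replaced
by $\langle a^\dagger_{out}(\bp)a_{out}(\bp)\rangle$. This is eq. (6.4).

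\section*{References}
\begin{enumerate}
\item A.G. Mirzabekian and G.A. Vilkovisky, Class. Quantum Grav. 12 (1995)
2173, hep-th/9504028
\item A.G. Mirzabekian and G.A. Vilkovisky, Phys. Rev. Lett. 75 (1995) 3974
\item A.O. Barvinsky, Yu.V. Gusev, V.V. Zhytnikov and G.A. Vilkovisky,
Class. Quantum Grav. 12 (1995) 2157
\item A.G. Mirzabekian, G.A. Vilkovisky and V.V. Zhytnikov, Phys. Lett. B
369 (1996) 215, hep-th/9510205
\item A.G. Mirzabekian and G.A. Vilkovisky, Ann. Phys. 270 (1998) 391,
gr-qc/9803006
\item \'E.\'E. Flanagan and R.M. Wald, Phys. Rev. D 54 (1996) 6233,
gr-qc/9602052
\item S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid,
arXiv:2604.01047
\item R.M. Wald, Ann. Phys. 118 (1979) 490
\item C. Dappiaggi, V. Moretti and N. Pinamonti, {\it Hadamard States from
Light-like Hypersurfaces} (Springer, 2017), arXiv:1706.09666
\item C. G\'erard, M. Molodyk and M. Wrochna, arXiv:2610.31214
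\item S.A. Fulling, F.J. Narcowich and R.M. Wald, Ann. Phys. 136 (1981) 243
\item M. Dafermos and I. Rodnianski, arXiv:0910.4957
\item H. Lindblad and I. Rodnianski, Commun. Math. Phys. 256 (2005) 43
\item R. Epstein, Astrophys. J. 223 (1978) 1037; M.S. Turner, Nature 274
(1978) 565
\item K.S. Thorne, Phys. Rev. D 45 (1992) 520; L. Bieri and D. Garfinkle,
Phys. Rev. D 89 (2014) 084039
\item Y. Hamada and G. Shiu, Phys. Rev. Lett. 120 (2018) 201601
\item A.M. Grant and D.A. Nichols, Phys. Rev. D 105 (2022) 024056,
arXiv:2109.03832; G. Comp\`ere, R. Oliveri and A. Seraj, JHEP 11 (2022) 001
\item Y. Xu and S. Chu, arXiv:2612.43908
\item W. Littman, G. Stampacchia and H.F. Weinberger, Ann. Scuola Norm.
Sup. Pisa 17 (1963) 43
\item H. Hess, R. Schrader and D.A. Uhlenbrock, Duke Math. J. 44 (1977) 893
\item H. Sahlmann and R. Verch, Commun. Math. Phys. 214 (2000) 705; Rev.
Math. Phys. 13 (2001) 1203
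\item S.A. Fulling, M. Sweeny and R.M. Wald, Commun. Math. Phys. 63 (1978)
257; B.S. Kay and R.M. Wald, Phys. Rep. 207 (1991) 49
\item M.J. Radzikowski, Commun. Math. Phys. 179 (1996) 529
\item D.N. Page, Phys. Rev. D 25 (1982) 1499; M.R. Brown and A.C.
Ottewill, Phys. Rev. D 31 (1985) 2514
\item R. Penrose, Proc. R. Soc. London A 284 (1965) 159
\item K.S. Thorne, Rev. Mod. Phys. 52 (1980) 299
\item D.M. Hofman and J. Maldacena, JHEP 05 (2008) 012
\item Ya.B. Zeldovich and A.A. Starobinsky, JETP Lett. 26 (1977) 252
\item E.T. Newman and T.W.J. Unti, J. Math. Phys. 3 (1962) 891
\end{enumerate}
\end{document}
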